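\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}

\title[Liouville theorems for systems with unequal diffusivities]{Liouville theorems and blowup behavior for reaction-diffusion systems with unequal diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study blowup for the non-variational system
$$\partial_t u=\Delta u+F(v),\qquad \partial_t v=\mu\Delta v+G(u)$$
in dimensions $N\le 2$. Let $F=v^p$ and $G=u^q$ with arbitrary $p,q>1$. We prove that every nonnegative ancient solution is independent of the space variable, as soon as the two diffusivities are far enough apart. The condition is explicit: for $N=1$ it is $\max\{\mu,1/\mu\}>(pq)^2$. No symmetry, monotonicity or bound is assumed. It follows that every nonnegative blowup solution is of Type I, and that it obeys the associated ordinary differential system uniformly away from the boundary. The proof rests on a differential Harnack inequality obtained by comparing the two heat kernels. We also show, for every $\mu>0$ and for both power and exponential nonlinearities, that backward self-similar profiles are constant when $N\le2$. No energy functional is used.
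\end{abstract}

\maketitle

\section{Introduction.}

This paper deals with classical solutions of
\begin{equation}\label{PS}
\partial_t u=\Delta u+F(v),\qquad \partial_t v=\mu\Delta v+G(u),\qquad \mu>0,
\end{equation}
with either the power nonlinearities
\begin{equation}\label{pow}
F(v)=v^p,\qquad G(u)=u^q,\qquad p,q>1,\quad u,v\ge0,
\end{equation}
or the exponential ones
\begin{equation}\label{expo}
F(v)=e^{pv},\qquad G(u)=e^{qu},\qquad p,q>0.
\end{equation}
In both cases, Ghoul, Nguyen and Zaag \cite{GNZ1,GNZ2} constructed a stable solution whose blowup is governed at leading order by the system $u'=F(v)$, $v'=G(u)$. We address the converse question: must \emph{every} blowup solution behave in this way?

\subsection{Motivation for the specialist.}

For the equation $\partial_tu=\Delta u+u^p$ with subcritical $p$, the answer is yes. It is contained in three Liouville theorems: self-similar profiles are constant (Giga and Kohn \cite{GK85}), Type I ancient solutions do not depend on $x$ (Merle and Zaag \cite{MZ}), and there is no positive entire solution (Quittner \cite{Q}). All three proofs use a monotone energy. For \eqref{PS} there are two obstacles.
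\begin{itemize}
\item[-] The derivative of the natural energy is a multiple of $\int\partial_tu\,\partial_tv$, which has no sign.
\item[-] When $\mu\neq1$, the two components have different Gaussian weights in similarity variables, and the maximum principle no longer applies to combinations of $u$ and $v$.
\end{itemize}
Our main observation is that, in dimensions one and two, unequal diffusivities can replace the energy. The source of the slow component is a function of the fast one, so it is nearly flat on the slow diffusion scale. The slow component must then increase in time, and it makes the fast one increase as well. For \eqref{pow} this can be turned into a pointwise inequality valid for all bounded solutions.

\subsection{Earlier work and main results.}

In the power case, put
$$\alpha=\frac{p+1}{pq-1},\qquad \beta=\frac{q+1}{pq-1},\qquad M=u^{1/\alpha}+v^{1/\beta},$$
so that $p\beta=\alpha+1$ and $q\alpha=\beta+1$. Let $\Gamma,\gamma>0$ solve $\gamma^p=\alpha\Gamma$, $\Gamma^q=\beta\gamma$. Then
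\begin{equation}\label{ODE}
(u,v)=\big(\Gamma(T^*-t)^{-\alpha},\ \gamma(T^*-t)^{-\beta}\big)
\end{equation}
is a solution. Blowup at time $T$ is of \emph{Type I} if $(T-t)\|M(t)\|_{L^\infty}$ stays bounded as $t\to T$. A solution is \emph{ancient} if it is defined on $\RN\times(-\infty,T)$, and \emph{entire} if moreover $T=+\infty$.

Most known results concern $\mu=1$. The Type I bound was proved by Andreucci, Herrero and Vel\'azquez \cite{AHV} and by Fila and Souplet \cite{FS} in the Fujita range, essentially $\max\{\alpha,\beta\}\ge N/2$, and by Deng \cite{De} for solutions increasing in time. Zaag \cite{Za} obtained a Liouville theorem for Type I ancient solutions when $p$ and $q$ are close to a common subcritical exponent.

The parabolic Lane--Emden conjecture asserts that there is no positive entire solution when $\frac1{p+1}+\frac1{q+1}>\frac{N-2}{N}$, hence for any $p,q>1$ when $N\le 2$. Guo, Peng, Wang and Yuan \cite{GPWY} recently proved it for $\mu=1$ and $\min\{p,q\}\le2$, which settles the dimensions $N\ge6$. They use a modified energy, and show in \cite[Remark 2.1]{GPWY} that their construction cannot pass the exponent $2$. In low dimensions, most exponents were therefore left open.

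For $\mu\ne1$, apart from the constructions in \cite{GNZ1,GNZ2}, single point blowup of radially decreasing solutions is due to Mahmoudi, Souplet and Tayachi \cite{MST} for \eqref{pow}, and to Souplet and Tayachi \cite{ST} for large classes of such solutions in the case \eqref{expo}.

Our first two theorems hold under the condition
\begin{equation}\label{D}
N\in\{1,2\}\quad\text{and}\quad\min\{\mu,\mu^{-1}\}<\mu_N,\qquad
\mu_1=\frac1{(pq)^2},\quad \mu_2=\exp\Big(-\big(48\,pq\,9^{p+q}\big)^2\Big).
\end{equation}

\begin{theorem}[Liouville theorem for ancient solutions]\label{th1}
Let $p,q>1$ and assume \eqref{D}. Let $(u,v)$ be a nonnegative solution of \eqref{PS}--\eqref{pow} on $\RN\times(-\infty,T)$, where $T\le+\infty$. Then either $u\equiv v\equiv0$, or $(u,v)$ is given by \eqref{ODE} for some finite $T^*\ge T$. In particular, there is no nontrivial nonnegative entire solution.
\end{theorem}

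\begin{remark}
Nothing is assumed on the size of the solution. To our knowledge, this is the first Liouville theorem for the time-dependent system that reaches every pair $p,q>1$. Such a statement is false in every dimension $N\ge3$, whatever $\mu$ is: for $p=q=\frac{N+2}{N-2}$, suitable multiples of $(1+|x|^2)^{-(N-2)/2}$ form a steady state. We have not tried to optimize $\mu_2$.
\end{remark}

In the next statement, $\Omega$ is either $\RN$, in which case $\dist(x,\partial\Omega)=\infty$, or a smooth bounded domain, in which case we impose $u=v=0$ on $\partial\Omega$. A point $a$ is a \emph{blowup point} if $M$ is unbounded in every neighborhood of $(a,T)$.

\begin{theorem}[Type I bound and ODE behavior of all solutions]\label{th2}
Let $p,q>1$ and assume \eqref{D}. Let $(u,v)$ be any nonnegative solution of \eqref{PS}--\eqref{pow} on $\Omega\times(0,T)$, where $T\le+\infty$.

\noindent $(i)$ There is a constant $C=C(p,q,\mu,\Omega)$ such that
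$$M(x,t)\le C\Big(1+\frac1t+\frac1{T-t}\Big)\qquad\text{in }\Omega\times(0,T).$$
If $\Omega=\RN$, the term $1$ can be dropped.

\noindent $(ii)$ For each $\varepsilon>0$ there is $A=A(\varepsilon,p,q,\mu)$ such that
$$\Big|\frac{\partial_tu}{v^p}-1\Big|+\Big|\frac{\partial_tv}{u^q}-1\Big|+\Big|\frac{(p+1)u^{q+1}}{(q+1)v^{p+1}}-1\Big|\le\varepsilon$$
at every point where $M(x,t)\ge A\big(t^{-1}+\dist(x,\partial\Omega)^{-2}\big)$.

\noindent $(iii)$ If $T<\infty$ and $a\in\Omega$ is a blowup point, then, locally uniformly in $y$ as $t\to T$,
$$(T-t)^{\alpha}u\big(a+y\sqrt{T-t},t\big)\to\Gamma,\qquad (T-t)^{\beta}v\big(a+y\sqrt{T-t},t\big)\to\gamma.$$
\end{theorem}

Thus, under \eqref{D}, the leading order behavior of the solution built in \cite{GNZ1} occurs at every interior singularity of every nonnegative solution. Our last result needs no condition on $\mu$, and it includes the exponential system of \cite{GNZ2}. We write $y=x/\sqrt{T-t}$.

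\begin{theorem}[Self-similar profiles are constant]\label{th3}
Let $\mu>0$.

\noindent $(i)$ Let $N\le2$. Suppose that
$$u=-\tfrac1q\ln(T-t)+\Phi(y),\qquad v=-\tfrac1p\ln(T-t)+\Psi(y)$$
solves \eqref{PS} with \eqref{expo} in $\RN$, that $\Phi,\Psi$ are bounded above, and that $\nabla\Phi,\nabla\Psi$ grow at most polynomially. Then $e^{q\Phi}\equiv1/p$ and $e^{p\Psi}\equiv1/q$.

\noindent $(ii)$ Let $N\ge1$ and $\min\{\alpha,\beta\}\ge\frac{N-2}4$. Suppose that
$$u=(T-t)^{-\alpha}\Phi(y),\qquad v=(T-t)^{-\beta}\Psi(y)$$
solves \eqref{PS}--\eqref{pow} in $\RN$, with $\Phi,\Psi\ge0$ bounded. Then $(\Phi,\Psi)\equiv(0,0)$ or $(\Phi,\Psi)\equiv(\Gamma,\gamma)$.
\end{theorem}

\begin{remark}
The bound $N\le2$ in $(i)$ is optimal, since $\partial_tu=\Delta u+e^u$ has nonconstant profiles in dimension three (Eberly and Troy \cite{ET}). The hypothesis in $(ii)$ is empty for $N\le2$. For $p=q$ it reads $(N-2)p\le N+2$, which is the range of \cite{GK85}.
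\end{remark}

\begin{remark}[What is not proved]
Theorems \ref{th1} and \ref{th2} leave open the ratios $\mu\in[\mu_N,1/\mu_N]$, and in particular the conjecture for $\mu=1$. Since $\mu_N\to0$ as $pq\to\infty$, they do not pass to the limit \eqref{expo}. For the exponential system we only treat self-similar solutions.
\end{remark}

\subsection{Strategy of the proof of Theorem \ref{th1}.}

If $\mu>1$, then $(v,u)(\sqrt\mu\,x,t)$ solves the system with parameters $(q,p,1/\mu)$. We therefore assume $\mu<1$ everywhere except in Section \ref{sec:ss}. The proof has three steps.

\smallskip
\noindent\emph{(i) A differential Harnack inequality.} We show that every bounded solution on $\RN\times(0,T)$ satisfies $u^q\le 2\partial_tv+Cv/t$, with $C$ independent of the solution. This has the form of the Li--Yau inequality \cite{LY}, combined with the inequality that Friedman and McLeod \cite{FM} proved for solutions increasing in time. Here no monotonicity is assumed. This step is the main novelty, and it is the only one that uses the condition on $\mu$.

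\smallskip
\noindent\emph{(ii) Universal bounds.} By step (i), bounded entire solutions vanish. The doubling method of Pol\'a\v cik, Quittner and Souplet \cite{PQS1,PQS2} then bounds all solutions.

\smallskip
\noindent\emph{(iii) Rigidity.} All ancient solutions now satisfy $\Delta u+\kappa\,\partial_tu\ge0$ and $\Delta v+\kappa\,\partial_tv\ge0$ for some universal $\kappa$. The strict convexity of $F$ and $G$ forces the best $\kappa$ to be zero. This argument is modeled on White's proof of convexity for limits of mean convex flows \cite{Wh}. Finally, bounded subharmonic functions are constant when $N\le2$.

\smallskip
Section \ref{sec:formal} explains where the threshold $(pq)^{-2}$ comes from. Section \ref{sec:main} proves Theorems \ref{th1} and \ref{th2}, assuming the Harnack inequality, which is established in Section \ref{sec:H}. Section \ref{sec:ss} contains the proof of Theorem \ref{th3} and can be read independently. Two auxiliary results are proved in the appendix.

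\section{A formal approach through a comparison of the two heat kernels.}\label{sec:formal}

\subsection{Two properties of heat potentials.}

For $\eta>0$, write
$$L_\eta=\partial_t-\eta\Delta,\qquad (\Kc_\eta h)(t)=\int_0^te^{\eta(t-s)\Delta}h(s)\,ds.$$
The kernel of $e^{\eta\tau\Delta}$ is $(4\pi\eta\tau)^{-N/2}e^{-|x|^2/(4\eta\tau)}$. Comparing the kernels for $\eta=\mu<1$ and $\eta=1$ gives
\begin{equation}\label{kernel}
\mu\,\Kc_\mu h\le\mu^{1-N/2}\,\Kc_1h\qquad\text{for all }h\ge0.
\end{equation}
The second property is a Li--Yau inequality with a source. Below, $th$ denotes the function $(x,t)\mapsto t\,h(x,t)$.

\begin{lemma}\label{lem:LY}
Let $N\le2$. Let $w$ be smooth on $\RN\times[0,t_1]$ and bounded together with its derivatives. Assume that $w(0)\ge0$ and $h:=L_\eta w\ge0$. Then, for every $k\ge1$,
$$\Kc_\eta\big(t\,\partial_th+kh\big)\le t\,\partial_tw+kw.$$
\end{lemma}

\begin{proof}
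Duhamel's formula can be written as
$$w(t)=e^{\eta t\Delta}w(0)+t\int_0^1e^{\eta t(1-\sigma)\Delta}h(t\sigma)\,d\sigma.$$
For any $c>0$, the kernel $E$ of $e^{ct\Delta}$ satisfies $t\,\partial_tE\ge-\frac N2E\ge-E$. Applying $t\,\partial_t$ and using $w(0)\ge0$ and $h\ge0$, we find
$$t\,\partial_tw\ge-w+\Kc_\eta h+\Kc_\eta(t\,\partial_th).$$
It remains to add the inequality $(k-1)w\ge(k-1)\Kc_\eta h$.
\end{proof}

\subsection{The formal argument.}

This paragraph is only a guide and is not used in the proofs. Let $N=1$. Consider an ancient solution, let the potentials start from $t=-\infty$, and ignore questions of convergence. With $f=v^p$ and $g=u^q$, we have $u=\Kc_1f$ and $v=\Kc_\mu g$. Suppose that
\begin{equation}\label{formal}
g\le a\,\partial_tv+bv
\end{equation}
for some constants $a,b$. By convexity, $L_\mu f\le pv^{p-1}g$. Hence \eqref{kernel} and \eqref{formal} give
$$\mu f\le\sqrt\mu\,\Kc_1(pv^{p-1}g)\le\sqrt\mu\,\Kc_1(a\,\partial_tf+pbf)=\sqrt\mu\,(a\,\partial_tu+pbu).$$
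By convexity again,
$$L_\mu g\le qu^{q-1}\big((1-\mu)\partial_tu+\mu f\big)\le(1-\mu+\sqrt\mu\,a)\,\partial_tg+\sqrt\mu\,pq\,b\,g.$$
Applying $\Kc_\mu$, we recover \eqref{formal} with the new constants
$$(a,b)\longmapsto\big(1-\mu+\sqrt\mu\,a,\ \sqrt\mu\,pq\,b\big).$$
This map is a contraction exactly when $\mu<(pq)^{-2}$, and its fixed point is $(1+\sqrt\mu,0)$. We thus expect $u^q\le(1+\sqrt\mu)\,\partial_tv$.

When $N=2$, the factor in \eqref{kernel} equals $1$. We shall gain a factor $|\ln\mu|^{-1}$ by showing that the source cannot concentrate below the slow diffusion scale.

\section{Proof of Theorems \ref{th1} and \ref{th2} without technical details.}\label{sec:main}

In this section and the next, a solution means a nonnegative solution of \eqref{PS}--\eqref{pow}, with $N\le2$ and $\mu<\mu_N$. The system is invariant under the rescaling
\begin{equation}\label{scale}
(u,v)\longmapsto\big(\lambda^{2\alpha}u,\ \lambda^{2\beta}v\big)(x_0+\lambda x,\ t_0+\lambda^2t),
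\end{equation}
which multiplies $M$ by $\lambda^2$. By the strong maximum principle, if one component vanishes at an interior point, then both vanish up to that time. So $u$ and $v$ are positive and smooth wherever $M>0$.

\subsection{The Harnack inequality and universal bounds.}

Define
\begin{equation}\label{const}
\delta=\begin{cases}\sqrt\mu&\text{if }N=1,\\ (2pq)^{-1}&\text{if }N=2,\end{cases}
\qquad a=\frac{1-\mu}{1-\delta},\qquad \Lambda=\frac4{1-\delta pq}.
\end{equation}
Then $\delta pq<1$ and $1\le a\le2$. The following estimate is proved in Section \ref{sec:H}.

\begin{proposition}[Differential Harnack inequality]\label{prop:H}
Every bounded solution on $\RN\times(0,T)$ satisfies
\begin{align}
t\,u^q+v&\le a\,(t\,\partial_tv+\Lambda v),\label{H1}\\
\mu\,t\,v^p&\le a\,(t\,\partial_tu+p\Lambda u).\label{H2}
\end{align}
\end{proposition}

Apply this to a bounded ancient solution with initial time $t_0$, divide by $t-t_0$, and let $t_0\to-\infty$. We obtain
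\begin{equation}\label{mono}
u^q\le2\,\partial_tv,\qquad \mu\,v^p\le2\,\partial_tu.
\end{equation}
It follows that \emph{every bounded entire solution is zero}. Indeed, if $u(x_0,t_0)>0$, then $2\,\partial_tv(x_0,t)\ge u(x_0,t_0)^q$ for all $t\ge t_0$, and $v$ is unbounded. Hence $u\equiv0$, and then $v\equiv0$.

We equip $\RN\times\R$ with the distance $|x-x'|+|t-t'|^{1/2}$ and use the doubling lemma \cite[Lemma 5.1]{PQS1} in the following form. \emph{Let $D$ be a proper open subset of a complete metric space $X$, let $m:D\to[0,\infty)$ be continuous, and suppose that $m(P)\dist(P,X\setminus D)>2k>0$. Then there is $Q\in D$ such that $m(Q)\ge m(P)$, $m(Q)\dist(Q,X\setminus D)>2k$, and $m\le2m(Q)$ on the ball of radius $k/m(Q)$ centered at $Q$.}

\begin{proposition}[Universal bound]\label{prop:univ}
There is $K=K(p,q,\mu)\ge1$ such that every solution in an open set $D\subsetneq\RN\times\R$ satisfies $M(P)\le K\dist(P,D^c)^{-2}$ for all $P\in D$.
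\end{proposition}

\begin{proof}
Otherwise there are solutions in sets $D_n$, and points $P_n$, with $\sqrt{M_n(P_n)}\,\dist(P_n,D_n^c)>2n$. Apply the doubling lemma to $m=\sqrt{M_n}$ with $k=n$, and rescale around the resulting point $Q_n$ with $\lambda=M_n(Q_n)^{-1/2}$. The new solutions satisfy $M(0,0)=1$, and $M\le4$ on the ball of radius $n$. By interior parabolic estimates, a subsequence converges to a nonzero bounded entire solution. This is impossible.
\end{proof}

In particular, every ancient solution satisfies $M\le K/(T-t)$, and every entire solution vanishes. So an ancient solution is bounded on $\RN\times(-\infty,t)$ for each $t<T$, and it satisfies \eqref{mono}. By uniqueness for the Cauchy problem in $L^\infty$, it is either identically zero or positive everywhere.

\subsection{Compactness up to the final time.}

The next statement is a variant of the nondegeneracy criterion of Giga and Kohn \cite{GK89}; see \cite{MST} for another version with unequal diffusivities. A short proof is given in the appendix.

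\begin{proposition}[Smallness prevents blowup]\label{prop:thr}
For every $K\ge1$ there are $R>3$ and $\varepsilon_0>0$ with the following property. If a solution in $\overline B_R\times[-1,0)$ satisfies $M\le K/|t|$ and $M(\cdot,-1)\le\varepsilon_0$, then $M\le1$ in $B_1\times[-\frac12,0)$.
\end{proposition}

\begin{lemma}\label{lem:comp}
Let $(u_n,v_n)$ be solutions in $B_{R_n}\times(-R_n^2,0)$, with $R_n\to\infty$. A subsequence converges in $C^{2,1}_{loc}(\RN\times(-\infty,0))$ to an ancient solution. If this limit is bounded, then there is $\rho>0$ such that, for large $n$, the functions $u_n,v_n$ are uniformly bounded in $B_\rho\times(-\rho^2,0)$ and converge there in $C^{2,1}$, up to $t=0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:univ}, on any bounded subset of $\RN\times(-\infty,0)$ we have $M_n\le K/|t|$ for large $n$. This gives the convergence. If the limit is bounded, choose $r>0$ with $r^2(1+\sup M)\le\varepsilon_0$. Proposition \ref{prop:thr}, applied after the rescaling \eqref{scale} with $\lambda=r$, shows that $M_n\le r^{-2}$ in $B_r\times[-r^2/2,0)$ for large $n$. Parabolic estimates give the conclusion with $\rho=r/2$.
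\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th1}.}

By \eqref{mono} and the equations, the inequalities
\begin{equation}\label{cone}
\Delta u+\kappa\,\partial_tu\ge0,\qquad \Delta v+\kappa\,\partial_tv\ge0
\end{equation}
hold for all ancient solutions with $\kappa=2/\mu$. From now on, let $\kappa\ge0$ be the smallest constant for which \eqref{cone} holds for all ancient solutions. We claim that $\kappa=0$.

Suppose that $\kappa>0$, and call $J_1,J_2$ the left-hand sides in \eqref{cone}. Then
\begin{equation}\label{J0}
J_1=(1+\kappa)\,\partial_tu-v^p,\qquad \mu J_2=(1+\mu\kappa)\,\partial_tv-u^q.
\end{equation}
For a positive solution, differentiating the system gives
\begin{equation}\label{J}
\begin{aligned}
L_1J_1&=pv^{p-1}J_2+p(p-1)v^{p-2}|\nabla v|^2\ge0,\\
L_\mu J_2&=qu^{q-1}J_1+q(q-1)u^{q-2}|\nabla u|^2\ge0.
\end{aligned}
\end{equation}
By minimality of $\kappa$, for each large $n$ there are an ancient solution $(u_n,v_n)$ and a point at which $J_{1,n}<\frac1n\partial_tu_n$ or $J_{2,n}<\frac1n\partial_tv_n$. We assume that the first case occurs along a subsequence; the second is treated in the same way. These solutions are not zero. By \eqref{scale}, we may assume that the point is $(0,0)$ and that $M_n(0,0)=1$.

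From \eqref{J0} we get $(1+\kappa-\frac1n)\,\partial_tu_n(0,0)<1$, so $J_{1,n}(0,0)\to0$. Let $(u,v)$ be the limit given by Lemma \ref{lem:comp}. It is not zero, for otherwise the same lemma would give $M_n(0,0)\to0$. Hence it is positive.

Since $J_{1,n}$ is a nonnegative supersolution of the heat equation,
$$\big(e^{\tau\Delta}J_{1,n}(\cdot,-\tau)\big)(0)\le J_{1,n}(0,0)\qquad\text{for all }\tau>0.$$
By Fatou's lemma, the limit satisfies $J_1\equiv0$ for $t<0$. The first line of \eqref{J} now gives $J_2\equiv0$ and $\nabla v\equiv0$. Therefore $\kappa\,\partial_tv\equiv0$, which contradicts \eqref{mono}. This proves the claim.

So $u(\cdot,t)$ and $v(\cdot,t)$ are bounded subharmonic functions on $\RN$. As $N\le2$, they are constant. Thus $u'=v^p$ and $v'=u^q$, and $u,v\to0$ as $t\to-\infty$. It follows that
\begin{equation}\label{first}
\frac{u^{q+1}}{q+1}=\frac{v^{p+1}}{p+1}.
\end{equation}
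Hence $u'=c\,u^{1+1/\alpha}$ with $c=c(p,q)>0$, and an integration gives either zero or \eqref{ODE}. \qed

\subsection{Conclusion of the proof of Theorem \ref{th2}.}

\noindent\emph{Item $(i)$.} For $\Omega=\RN$ this is Proposition \ref{prop:univ}. If $\Omega$ is bounded and the estimate fails, we repeat the proof of that proposition with $X=\overline\Omega\times\R$ and $D_n=\overline\Omega\times(0,T_n)$. Because of the term $1$ in the estimate, $M_n(Q_n)\to\infty$. So, along a subsequence, the rescaled domains converge to $\RN$ or to a half-space. By interior and boundary estimates, we obtain a nonzero bounded solution defined for all $t\in\R$, either in $\RN$, or in a half-space with zero boundary values. The first case is already excluded, and the second is excluded by Lemma \ref{lem:half}.

\smallskip
\noindent\emph{Item $(ii)$.} If the statement fails for some $\varepsilon$, it fails with $A=n$ at a point $(x_n,t_n)$ of some solution. Rescale around this point so that $M_n(0,0)=1$. The new solutions are defined in $B_{\sqrt n}\times(-n,0]$. By Lemma \ref{lem:comp} and Theorem \ref{th1}, a subsequence converges for $t<0$ to a solution $(u(t),v(t))$, which is zero or of the form \eqref{ODE}.

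This limit is bounded. Indeed, if $E_R$ is the Dirichlet heat kernel of $B_R$, then for large $n$
$$\int_{B_R}E_R(0,x,\tau)\,u_n(x,-\tau)\,dx\le u_n(0,0)\le1.$$
Letting $n\to\infty$ and then $R\to\infty$, we get $u(-\tau)\le1$. In the same way, $v(-\tau)\le1$. By Lemma \ref{lem:comp}, the convergence holds in $C^{2,1}$ up to the point $(0,0)$. So the limit is not zero, and by \eqref{first} the three quotients in $(ii)$ tend to $1$. Since they are invariant under \eqref{scale}, this is a contradiction.

\smallskip
\noindent\emph{Item $(iii)$.} Let $t_n\to T$, and rescale around $(a,T)$ with $\lambda=\sqrt{T-t_n}$. By Lemma \ref{lem:comp} and Theorem \ref{th1}, a subsequence converges to zero or to \eqref{ODE} with $T^*\ge0$. If the limit were bounded, $a$ would not be a blowup point, again by Lemma \ref{lem:comp}. So the limit is \eqref{ODE} with $T^*=0$. Evaluating it at time $-1$ gives the result. \qed

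\section{Proof of the differential Harnack inequality.}\label{sec:H}

We now prove Proposition \ref{prop:H}. The first subsection is needed only when $N=2$.

\subsection{A logarithmic gain in the plane.}

Let $A\ge1$. We say that a function $h\ge0$ on $\R^2\times(0,t_1]$ has property $(P_A)$ if
$$h(x,s)\le A\,h(x',s')\qquad\text{whenever }0<s<s'\le t_1\text{ and }|x-x'|^2\le\mu(s'-s).$$

\begin{lemma}\label{lem:PA}
Let $\Theta\ge0$ be bounded and smooth on $\R^2\times(0,t_1]$, with $\frac\mu2|\Delta\Theta|\le\partial_t\Theta$. Then $\Theta$ has property $(P_9)$.
\end{lemma}

\begin{proof}
Put $\tau=(s'-s)/3$ and $\rho=\mu\tau/2$. From $\partial_t\Theta+\frac\mu2\Delta\Theta\ge0$ and $\partial_t\Theta-\frac\mu2\Delta\Theta\ge0$ we get, respectively,
$$\Theta(s)\le e^{\rho\Delta}\Theta(s+\tau),\qquad \Theta(s')\ge e^{2\rho\Delta}\Theta(s+\tau).$$
Since $|x'-z|^2\le2|x-z|^2+2|x-x'|^2$ and $|x-x'|^2\le6\rho$, we have
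$$\frac{e^{-|x-z|^2/(4\rho)}}{4\pi\rho}\le2e^{3/2}\,\frac{e^{-|x'-z|^2/(8\rho)}}{8\pi\rho}\qquad\text{for all }z\in\R^2.$$
As $2e^{3/2}<9$, the lemma follows.
\end{proof}

\begin{lemma}[Improved comparison of the kernels]\label{lem:log}
Let $N=2$ and $\mu\le\frac14$. If $h\ge0$ is bounded, continuous and has property $(P_A)$, then
$$\mu\,\Kc_\mu h\le\frac{36A^2}{|\ln\mu|}\,\Kc_1h\qquad\text{on }\R^2\times(0,t_1].$$
\end{lemma}

\begin{proof}
Fix $(x,t)$ and put $k(y,\tau)=h(x+y,t-\tau)$. Then
$$I_\eta:=4\pi\eta\,\Kc_\eta h(x,t)=\int_0^t\int_{\R^2}e^{-|y|^2/(4\eta\tau)}\,k(y,\tau)\,dy\,\frac{d\tau}\tau.$$
Write $I_\mu=I'+I''$, where $I'$ is the integral over $\{|y|^2\le\mu\tau/16\}$ and $I''$ is the integral over the complement.

\smallskip
\noindent\emph{The inner part.} The disc $\{|y|^2\le\mu\tau/16\}$ and the annulus $\{\mu\tau/16<|y'|^2\le\mu\tau/8\}$ have the same area. For $y$ in the disc and $y'$ in the annulus, we have $|y-y'|^2\le\mu\tau/2$, so $k(y,\tau)\le A\,k(y',\tau/2)$. With $\tau'=\tau/2$, the annulus becomes $\{\mu\tau'/8<|y'|^2\le\mu\tau'/4\}$. This set lies in the domain of $I''$, and the Gaussian factor is at least $e^{-1/16}>\frac12$ on it. Hence $I'\le2AI''$.

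\smallskip
\noindent\emph{The outer part.} Property $(P_A)$ at a fixed point of space gives
$$k(y,\tau)\le\frac{2A}{|\ln\mu|}\int_{\sqrt\mu\,\tau}^{\tau}k(y,\tau')\,\frac{d\tau'}{\tau'}.$$
For $\tau'\ge\sqrt\mu\,\tau$ we have $8\mu\tau\le4\tau'$, and therefore
$$e^{-|y|^2/(4\mu\tau)}\le e^{-|y|^2/(4\tau')}\,e^{-|y|^2/(8\mu\tau)}.$$
Moreover, for $y\ne0$,
$$\int_0^{16|y|^2/\mu}e^{-|y|^2/(8\mu\tau)}\,\frac{d\tau}\tau=\int_{1/128}^\infty e^{-r}\,\frac{dr}r<6.$$
By Fubini's theorem, $I''\le12A|\ln\mu|^{-1}I_1$. Since $I_\mu\le3AI''$, the proof is complete.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{prop:H}.}

\noindent\emph{Step 1: Reduction to an a priori estimate.}
It is enough to consider a solution on $\RN\times[0,T]$ that is smooth, bounded together with all its derivatives, and such that $u,v\ge\epsilon>0$. Indeed, given any bounded solution and $0<t_0<T'<T$, the functions $u(t_0),v(t_0)$ are uniformly continuous. For small $\epsilon$, the solutions with data $e^{\epsilon\Delta}u(t_0)+\epsilon$ and $e^{\epsilon\Delta}v(t_0)+\epsilon$ at time $t_0$ are of the above kind on $[t_0,T']$, and they converge uniformly to $(u,v)$ as $\epsilon\to0$. The inequalities, with $t-t_0$ in place of $t$, pass to the limit in the sense of distributions. We then let $t_0\to0$.

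For such a solution, put $f=v^p$, $g=u^q$ and
$$Z=a\,(t\,\partial_tv+\Lambda v)-tg-v.$$
This function is Lipschitz in $t$, uniformly in $x$, and $Z(\cdot,0)\ge3\epsilon$. Let $t_1\in(0,T]$ be the largest time such that $Z\ge0$ on $\RN\times[0,t_1]$. We shall show that \eqref{H2} holds on this strip, and that $Z\ge2\epsilon$ there. This forces $t_1=T$ and proves the proposition. All inequalities below are meant on $\RN\times(0,t_1]$.

\smallskip
\noindent\emph{Step 2: From the slow component to the fast one.}
Let
$$h=pv^{p-1}(tg+v)\ge0.$$
Since $Z\ge0$, we have $h\le a\,(t\,\partial_tf+p\Lambda f)$. Lemma \ref{lem:LY}, with $w=u$, $\eta=1$ and $k=p\Lambda$, gives
\begin{equation}\label{s1}
\Kc_1h\le a\,(t\,\partial_tu+p\Lambda u).
\end{equation}
By convexity, $L_\mu f\le pv^{p-1}g$. Thus $L_\mu(t^mf)\le m\,t^{m-1}h$ for every $m\ge1$, and
\begin{equation}\label{s2}
t^mf\le m\,\Kc_\mu(t^{m-1}h).
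\end{equation}
Taking $m=1$ and using \eqref{kernel} and \eqref{s1}, we get
\begin{equation}\label{s3}
\mu\,tf\le\mu^{1-N/2}\,a\,(t\,\partial_tu+p\Lambda u).
\end{equation}
In particular, \eqref{H2} holds.

\smallskip
\noindent\emph{Step 3: The small factor.}
We claim that
\begin{equation}\label{s4}
\mu\,tf\le\delta\,a\,(t\,\partial_tu+p\Lambda u).
\end{equation}
For $N=1$ this is \eqref{s3}. Let $N=2$, so that $\Lambda=8$. Since $a\le2$, the inequalities $Z\ge0$ and \eqref{s3} imply
$$0\le g\le2\Big(\partial_tv+\frac{8v}t\Big),\qquad 0\le\mu f\le2\Big(\partial_tu+\frac{8pu}t\Big).$$
We insert these bounds in $\mu\Delta v=\partial_tv-g$ and $\mu\Delta u=\mu\,\partial_tu-\mu f$. Using also $-\mu\,\partial_tu\le8pu/t$, we obtain
$$\mu|\Delta v|\le\partial_tv+\frac{16v}t,\qquad \mu|\Delta u|\le2\Big(\partial_tu+\frac{16pu}t\Big).$$
By Lemma \ref{lem:PA}, the functions $V=t^{16}v$ and $U=t^{16p}u$ have property $(P_9)$. Now choose $m=32pq$. In the identity
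$$t^{m-1}h=p\,t^{m-16(p-1)-16pq}\,V^{p-1}U^q+p\,t^{m-1-16p}\,V^p,$$
both powers of $t$ are positive. So $t^{m-1}h$ has property $(P_A)$ with $A=9^{p+q}$. From \eqref{s2} and Lemma \ref{lem:log},
$$\mu\,t^mf\le\frac{36mA^2}{|\ln\mu|}\,\Kc_1(t^{m-1}h)\le\frac{36mA^2}{|\ln\mu|}\,t^{m-1}\,\Kc_1h.$$
The condition $\mu<\mu_2$ says precisely that $36mA^2/|\ln\mu|<(2pq)^{-1}=\delta$. Together with \eqref{s1}, this proves \eqref{s4}.

\smallskip
\noindent\emph{Step 4: Back to the slow component.}
We have $L_\mu u=(1-\mu)\,\partial_tu+\mu f$. By convexity and \eqref{s4},
\begin{align*}
L_\mu(tg)&\le g+(1-\mu)\,t\,\partial_tg+qu^{q-1}\,\mu\,tf\\
&\le(1-\mu+\delta a)\,t\,\partial_tg+(1+\delta a\,pq\Lambda)\,g
\le a\,(t\,\partial_tg+kg),
\end{align*}
where $k=1+\delta pq\Lambda$. In the last inequality we used $1-\mu+\delta a=a\ge1$. Lemma \ref{lem:LY}, with $w=v$ and $\eta=\mu$, now yields
$$tg\le a\,\Kc_\mu(t\,\partial_tg+kg)\le a\,(t\,\partial_tv+kv).$$
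By \eqref{const}, $k=\Lambda-3$. Hence $Z\ge(3a-1)v\ge2\epsilon$, as required. \qed

\section{Self-similar solutions for arbitrary diffusivities.}\label{sec:ss}

Here we prove Theorem \ref{th3}. We first show that a self-similar solution increases in time. To do so, we move planes in logarithmic variables, as Busca and Man\'asevich \cite{BM} did for the elliptic Lane--Emden system. The self-similar drift turns out to have the favorable sign. We then show that an increasing self-similar solution is constant in space. This second step is the analogue of Huisken's theorem on mean convex shrinkers \cite{Hu}; see \cite{CH} for a single heat equation.

If $N=1$, we add a dummy variable, so we may assume $N\ge2$. Let $(d_1,d_2)=(1,\mu)$. We treat the two cases together with the following notation.
\begin{itemize}
\item[-] In case $(i)$: $w_1=q\Phi+\ln p$, $w_2=p\Psi+\ln q$, $F_1=F_2=\exp$, $\alpha_1=\alpha_2=0$, and $H_i=1+\frac12y\cdot\nabla w_i$.
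\item[-] In case $(ii)$: $(w_1,w_2)=(\Phi,\Psi)$, $(F_1,F_2)=(F,G)$, $(\alpha_1,\alpha_2)=(\alpha,\beta)$, and $H_i=\alpha_iw_i+\frac12y\cdot\nabla w_i$. We discard the zero solution, so that $w_1,w_2>0$. The gradients are bounded, by parabolic estimates for $(u,v)$.
\end{itemize}
In both cases the $w_i$ are smooth, and for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{prof}
d_i\Delta w_i-H_i+F_i(w_j)=0.
\end{equation}

\subsection{Monotonicity in time.}

\begin{lemma}\label{lem:Hpos}
We have $H_1>0$ and $H_2>0$ in $\RN$.
\end{lemma}

\begin{proof}
\emph{Step 1: A lower bound at infinity.} Let $r=|y|$ and $\mathcal L_i=d_i\Delta-\frac12y\cdot\nabla$.

In case $(i)$, we have $N=2$ and $\mathcal L_iw_i<1=\mathcal L_i(-2\ln r)$. Choose $k>0$ with $w_i=o(r^k)$, and then $R$ such that $\mathcal L_ir^k\le0$ for $r\ge R$. For $\epsilon>0$, the function $w_i+2\ln r+\epsilon r^k$ tends to $+\infty$ and has no local minimum in $\{r>R\}$. Letting $\epsilon\to0$, we get $w_i\ge-2\ln r-C$ for $r\ge R$.

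In case $(ii)$, we have $(\mathcal L_i-\alpha_i)w_i\le0$. The function $b=r^{-2\alpha_i}+r^{-2\alpha_i-1}$ satisfies
$$(\mathcal L_i-\alpha_i)b=\tfrac12r^{-2\alpha_i-1}+O(r^{-2\alpha_i-2})\ge0\qquad\text{for large }r.$$
Since $b\to0$ at infinity, the maximum principle gives $w_i\ge c\,r^{-2\alpha_i}$ for large $r$, with $c>0$.

\smallskip
\emph{Step 2: Logarithmic variables.} Write $y=e^\sigma\omega$ with $\omega\in\mathbb S^{N-1}$. Put $W_i=w_i+2\sigma$ and $\ell=-\infty$ in case $(i)$. Put $W_i=e^{2\alpha_i\sigma}w_i$ and $\ell=0$ in case $(ii)$. Then $\partial_\sigma W_i=2e^{2\alpha_i\sigma}H_i$, and \eqref{prof} becomes
$$d_i(\partial_\sigma^2+\Delta_\omega)W_i-c_i(\sigma)\,\partial_\sigma W_i+e_iW_i+F_i(W_j)=0,$$
where
$$c_i(\sigma)=\tfrac12e^{2\sigma}+d_i(4\alpha_i+2-N),\qquad e_i=2d_i\alpha_i(2\alpha_i+2-N).$$
The hypotheses of Theorem \ref{th3} ensure that $c_i>0$. In addition:
\begin{itemize}
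\item[(a)] $W_i\to\ell$ uniformly in $\omega$ as $\sigma\to-\infty$;
\item[(b)] $\partial_\sigma W_i>0$ for $\sigma$ near $-\infty$, because $H_i(0)>0$;
\item[(c)] $\inf_{\{\sigma\ge\sigma_0\}}W_i>\ell$ for every $\sigma_0$, by Step 1.
\end{itemize}

\smallskip
\emph{Step 3: Moving planes.} For $\sigma\le\lambda$, let
$$D_i^\lambda(\sigma,\omega)=W_i(2\lambda-\sigma,\omega)-W_i(\sigma,\omega).$$
Call $\lambda$ \emph{good} if $D_1^{\lambda'},D_2^{\lambda'}\ge0$ for all $\lambda'\le\lambda$. The set of good values is closed. By (a)--(c), it contains all sufficiently negative numbers.

Let $\lambda$ be good. Then $\partial_\sigma W_i\ge0$ for $\sigma\le\lambda$. With $\tilde c_i(\sigma)=c_i(2\lambda-\sigma)$, we therefore have
\begin{align*}
d_i(\partial_\sigma^2+\Delta_\omega)D_i^\lambda&+\tilde c_i\,\partial_\sigma D_i^\lambda+e_iD_i^\lambda\\
&=-(c_i+\tilde c_i)\,\partial_\sigma W_i-\big[F_i(W_j+D_j^\lambda)-F_i(W_j)\big]\le0.
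\end{align*}
By (a) and (c), there is $\sigma_1<\lambda$ such that $D_i^{\lambda'}>0$ for all $\sigma\le\sigma_1$ and all $\lambda'\ge\lambda$. The strong maximum principle and Hopf's lemma give $D_i^\lambda>0$ for $\sigma<\lambda$, and $\partial_\sigma W_i>0$ on $\{\sigma=\lambda\}$. Since $[\sigma_1,\lambda]\times\mathbb S^{N-1}$ is compact, values slightly larger than $\lambda$ are also good.

Hence every $\lambda$ is good, and $\partial_\sigma W_i>0$ everywhere. Together with $H_i(0)>0$, this proves the lemma.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th3}.}

Let $\Pc_i=\mathcal L_i-\alpha_i-1$. Differentiating \eqref{PS} in time, and applying $\Delta$ to \eqref{prof}, we find
\begin{equation}\label{lin}
\Pc_iH_i+F_i'(w_j)H_j=0,\qquad \Pc_i\Delta w_i+F_i'(w_j)\Delta w_j=-F_i''(w_j)|\nabla w_j|^2.
\end{equation}
The coefficients $F_i'(w_j)$ are positive and bounded. The functions $H_i$ and $\Delta w_i$ grow at most polynomially. So we can choose $k$, and then $R$, so large that
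$$|H_i|+|\Delta w_i|=o(r^k)\ \text{ as }r\to\infty,\qquad \Pc_ir^k+F_i'(w_j)\,r^k<0\ \text{ for }r\ge R.$$
Using Lemma \ref{lem:Hpos}, define
$$\kappa=\max_{i=1,2}\ \max_{\overline B_R}\ \frac{-\Delta w_i}{H_i},\qquad J_i=\Delta w_i+\kappa H_i.$$
Then $J_1,J_2\ge0$ in $\overline B_R$, and one of them vanishes at some point.

We claim that $J_1,J_2\ge0$ in all of $\RN$. Otherwise $\min\{J_1,J_2\}/r^k$ has a negative minimum $-\epsilon$ over $\{r\ge R\}$, attained by some $J_i$ at a point with $r>R$. The functions $\tilde J_l=J_l+\epsilon r^k$ are nonnegative, and $\tilde J_i$ vanishes at that point. So $\Pc_i\tilde J_i+F_i'(w_j)\tilde J_j\ge0$ there. By \eqref{lin} and the choice of $R$, this quantity is negative, which proves the claim.

Let $i$ be an index for which $J_i$ has a zero. Since $\Pc_iJ_i\le0$, the strong maximum principle gives $J_i\equiv0$. Then \eqref{lin} yields
$$F_i'(w_j)J_j+F_i''(w_j)|\nabla w_j|^2\equiv0.$$
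As $F_i''>0$, the function $w_j$ is constant. Its equation shows that $w_i$ is constant too, and \eqref{prof} determines both constants. \qed

\appendix

\section{Two technical results used in Section \ref{sec:main}.}

\begin{proof}[Proof of Proposition \ref{prop:thr}]
Fix $\theta\in(0,1)$ such that $(1-\theta)(1+\max\{\alpha,\beta\})<1$. For $|x_0|\le2$, $s=-\ln|t|\ge0$ and $|y|\le(R-2)e^{s/2}$, set
$$w(y,s)=|t|^\alpha u\big(x_0+y\sqrt{|t|},t\big),\qquad z(y,s)=|t|^\beta v\big(x_0+y\sqrt{|t|},t\big).$$
With $\mathcal Q_{d,\omega}=\partial_s-d\Delta+\frac12y\cdot\nabla+\omega$, we have
$$\mathcal Q_{1,\alpha}w=z^p,\qquad \mathcal Q_{\mu,\beta}z=w^q,\qquad w\le K^\alpha,\qquad z\le K^\beta.$$
Let $\xi=\nu\exp(-\theta s+\sigma|y|^2)$. If $\sigma>0$ is small, there is $c>0$ such that, for $(d,\omega)\in\{(1,\alpha),(\mu,\beta)\}$,
$$\mathcal Q_{d,\omega}\,\xi^\omega=\omega\big[1-\theta-2Nd\sigma+\sigma(1-4d\omega\sigma)|y|^2\big]\xi^\omega\ge c\,(1+|y|^2)\,\xi^\omega.$$
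For all small $\nu>0$, we have $\min\{K,\xi\}<c\,(1+|y|^2)$ for every $y$ and every $s\ge0$. Given such a $\nu$, take $\varepsilon_0=\nu/2$, and take $R$ so large that $\xi>K$ whenever $|y|=(R-2)e^{s/2}$ and $s\ge0$.

Then $w<\xi^\alpha$ and $z<\xi^\beta$ on the parabolic boundary. These inequalities persist. Indeed, at a first contact point, say with $w=\xi^\alpha$ and $z\le\xi^\beta$, we would have
$$c\,(1+|y|^2)\,\xi^\alpha\le\mathcal Q_{1,\alpha}w=z^p\le\min\{K,\xi\}^{\alpha+1}\le\min\{K,\xi\}\,\xi^\alpha,$$
which is false. The other case is symmetric. Taking $y=0$, we obtain
$$u\le(\nu|t|^{\theta-1})^\alpha,\qquad v\le(\nu|t|^{\theta-1})^\beta\qquad\text{in }B_2\times[-1,0).$$
By the choice of $\theta$, the suprema over $B_2$ of $u$, $v$, $v^p$ and $u^q$ are integrable on $(-1,0)$, with integrals bounded by a quantity that tends to zero with $\nu$. The functions
$$u-\int_{-1}^t\sup_{B_2}v^p\,dt'\qquad\text{and}\qquad v-\int_{-1}^t\sup_{B_2}u^q\,dt'$$
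are subsolutions for $L_1$ and $L_\mu$ in $B_2\times(-1,0)$. The local $L^1$--$L^\infty$ estimate for subsolutions then gives $M\le1$ in $B_1\times[-\frac12,0)$, provided $\nu$ was chosen small enough.
\end{proof}

The next lemma reduces the half-space to the whole space by moving planes, as was done for one equation in \cite{PQS2}. We write $x=(x',x_N)$.

\begin{lemma}[Liouville theorem in a half-space]\label{lem:half}
Assume \eqref{D}. Every bounded nonnegative solution of \eqref{PS}--\eqref{pow} in $\{x_N>0\}\times\R$ that vanishes on $\{x_N=0\}$ is zero.
\end{lemma}

\begin{proof}
By scaling, it suffices to consider the set $\Sc$ of such solutions with $M\le1$. This set is compact for local $C^{2,1}$ convergence up to the boundary, and it is invariant under translations in $(x',t)$. For $\lambda>0$ and $0\le x_N\le\lambda$, put
$$\phi_\lambda=u(x',2\lambda-x_N,t)-u(x,t),\qquad \psi_\lambda=v(x',2\lambda-x_N,t)-v(x,t).$$
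Call $\lambda$ \emph{bad} if $\min\{\phi_\lambda,\psi_\lambda\}$ is negative somewhere for some element of $\Sc$. If there is no bad value, every element of $\Sc$ is nondecreasing in $x_N$. Since $M\le Kx_N^{-2}$ by Proposition \ref{prop:univ}, it is then zero.

Otherwise, let $\lambda_*\ge0$ be the infimum of the bad values, and take bad values $\lambda_n\to\lambda_*$ with $\lambda_n<\lambda_*+1$. Let $\zeta=\cos(kx_N)$ with $k=1/(\lambda_*+1)$. By compactness and invariance, the infimum of $\min\{\phi_{\lambda_n},\psi_{\lambda_n}\}/\zeta$, taken over all points and all elements of $\Sc$, is attained by some $(u_n,v_n)$ at a point $P_n$ with $x'=0$, $t=0$ and $0<x_N<\lambda_n$. We assume that it is attained by $\phi_{\lambda_n}$ along a subsequence; the other case is the same, with $\mu k^2$ in place of $k^2$. At $P_n$ we have $\phi_{\lambda_n}<0$ and, by convexity,
$$k^2\phi_{\lambda_n}\ge L_1\phi_{\lambda_n}\ge pv_n^{p-1}\psi_{\lambda_n}\ge pv_n^{p-1}\phi_{\lambda_n}.$$
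Hence $pv_n^{p-1}(P_n)\ge k^2$.

Passing to the limit, we obtain $(u,v)\in\Sc$ and a point $P$, with $t=0$ and $0\le x_N\le\lambda_*$, such that
\begin{equation}\label{touch}
v(P)>0,\qquad \phi_{\lambda_*}(P)\le0,\qquad \nabla(\phi_{\lambda_*}/\zeta)(P)=0.
\end{equation}
The first property shows that $x_N>0$ at $P$, so $\lambda_*>0$. It also shows that $u,v>0$ in the half-space for $t$ near $0$. By the definition of $\lambda_*$, we have $\phi_{\lambda_*},\psi_{\lambda_*}\ge0$, and so $L_1\phi_{\lambda_*}\ge0$. Moreover, $\phi_{\lambda_*}>0$ on $\{x_N=0\}$ for $t$ near $0$. By the strong maximum principle and Hopf's lemma, at time $0$ we have $\phi_{\lambda_*}>0$ for $x_N<\lambda_*$, and $\partial_{x_N}\phi_{\lambda_*}<0$ on $\{x_N=\lambda_*\}$. This contradicts \eqref{touch}.
\end{proof}

\end{document}
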